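\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\sLie}{\mathsf{sLie}}
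\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nred}{\tilde{\mathrm{N}}^{*}}
\newcommand{\Cc}{\mathrm{C}^{*}_{c}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\OB}{\Omega B}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Homology of configuration spaces in positive characteristic: a direct proof via diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Idrissi and Roca i Lucio have shown that an explicit operadic bar construction computes the homology of the labeled configuration spaces of a parallelizable manifold, over any field.
  They deduce this from a theorem of Knudsen on spectral Lie algebras.
  We give a direct proof, which needs neither Knudsen's theorem nor any homotopy theory of algebras.
  One chain map compares the bar construction with cochains on the diagonals of the powers of the manifold.
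  The rest follows from the K\"unneth formula, the Koszulness of the Lie operad, and Poincar\'e duality.
  With compactly supported cochains, the proof applies to every orientable topological manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

The configuration space of $k$ ordered points in a manifold $M$ is what remains of $M^k$ once the diagonals have been deleted:
\begin{equation}
  \Conf_k(M) \coloneqq M^k \setminus \bigcup_{i<j} \{x_i = x_j\}.
\end{equation}
Given a chain complex $V$ of labels, one would like to know the homology of the homotopy orbits $\N_*(\Conf_k(M)) \otimes_{h\Sym_k} V^{\otimes k}$.
When $V$ is the ground field, this is the homology of the unordered configuration space.
Many answers take the form of Lie algebra homology; they are surveyed in~\cite{Knu24}.

In characteristic zero, a Chevalley--Eilenberg complex is enough~\cite{Get99,Knu17}.
In positive characteristic, cochains only commute up to homotopy, and the formula found by Knudsen~\cite{Knu18} involves spectral Lie algebras.
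Idrissi--Roca i Lucio~\cite{IR26} recently turned that formula into an explicit chain complex, built from the Barratt--Eccles operad $\E$ and the shifted Lie operad $\sLie$.
In this article, we prove their theorem directly, in a more general form.

\begin{theoremintro}[See Theorem~\ref{thm:main}]\label{thmA}
  Let $M$ be a $d$-manifold which is orientable over a field $\kk$, for instance a parallelizable one, and let $V$ be any chain complex over $\kk$.
  Let $A$ be either of the following nonunital $\E$-algebras:
  \begin{enumerate}[label=\textup{(\roman*)}, nosep]
    \item the reduced cochains $\Nred(M^+)$ of the one-point compactification, provided that they compute compactly supported cohomology, i.e., that $H^*_c(M) \to \tilde H^*(M^+)$ is bijective;
    \item the compactly supported cochains $\N^*_c(M)$, with no further condition on $M$.
  \end{enumerate}
  Then a zig-zag of quasi-isomorphisms connects the complexes
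  \begin{equation}\label{eq:main}
    \bigoplus_{k \geq 1} \N_*(\Conf_k(M)) \otimes_{h\Sym_k} V^{\otimes k} \simeq \B_\iota \bigl( A \otimes \OB(\sLie \otimes \E) \circ (s^d V) \bigr),
  \end{equation}
  and it preserves the weight, that is, the number of factors $V$.
\end{theoremintro}

Case~(i), for $M$ parallelizable and of finite type, is~\cite[Theorem~A]{IR26}.
The proviso is implicit there, as $M^+$ serves to model the compactly supported maps in Knudsen's formula.
It holds if $M$ is closed, if $M$ is the interior of a compact manifold, and more generally if $M^+$ is locally contractible.
It cannot be replaced by finiteness of the Betti numbers: Appendix~\ref{sec:infinity} describes a manifold with wild ends for which the singular cochains of $M^+$ give the wrong answer in weight $1$.
Such manifolds are covered by case~(ii).

The proof in~\cite[Section~2]{IR26} starts from Knudsen's theorem, which rests on factorization homology and on a Poincar\'e--Birkhoff--Witt theorem for higher enveloping algebras.
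It then lifts each term of Knudsen's formula to chain complexes.
This takes a rectification theorem of Haugseng, the cofibrant resolutions of~\cite{LGR23}, and simplicial frames.

Our proof uses none of these results and stays within chain complexes.
The weight $k$ part of the bar construction is a sum indexed by the partitions of $\{1, \dots, k\}$, and these partitions also index the diagonals of $M^k$.
External products of cochains therefore map it to a complex $D$ made of cochains on all the diagonals.
This map is a quasi-isomorphism by the K\"unneth formula (Proposition~\ref{prop:comparison}).
Because the Lie operad is Koszul, every stratum of $M^k$ other than $\Conf_k(M)$ contributes an acyclic complex to $D$ (Proposition~\ref{prop:diagonals}).
Poincar\'e duality for $\Conf_k(M)$ ends the proof.

\medskip

The idea of resolving a configuration space by diagonals is due to Bendersky--Gitler~\cite{BG91} and, with compact supports, to Getzler~\cite{Get99}.
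The closest work to ours is that of Petersen~\cite{Pet20}, who carries it out over any ring, identifies the result with a Chevalley--Eilenberg complex, and combines it with Poincar\'e duality.
Our Proposition~\ref{prop:diagonals}, which we prove in full, is a variant of the resolutions of Getzler and Petersen.
Related duality arguments give short proofs of other results of Knudsen in~\cite{Mal23,RW23}.
From Fresse~\cite{Fre04} we take the principle of working with symmetric sequences and passing to orbits last.

Petersen's complex takes a strictly commutative twisted algebra as input, so his theorem does not apply as it stands to~\eqref{eq:main}.
A relation between the two constructions is anticipated, without proof, in~\cite[Section~4.4]{IR26}.
What we add is the comparison map~\eqref{eq:phi}, which starts from the $\E$-algebra itself and makes strictification unnecessary.

\subsection{Conventions and notation}

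Complexes are over $\kk$, homologically graded, and possibly unbounded; cochains sit in nonpositive degrees.
The symbol $\pm$ stands for the Koszul sign of a reordering.
We write $\N_*$ and $\N^*$ for normalized singular chains and cochains, and $\N^*_c(Y) \coloneqq \colim_T \N^*(Y, Y \setminus T)$, where $T$ runs over the compact subsets of $Y$.
Manifolds are topological, Hausdorff, second countable, and without boundary.

Symmetric sequences are indexed by nonempty finite sets, so all algebras are nonunital.
Their tensor product $\otimes$ is taken arity-wise.
We view a partition as the set of its blocks.
For symmetric sequences $X, Y$ and a complex $W$, we then have
\[
  (X \circ Y)(S) = \bigoplus_{\pi \text{ partition of } S} X(\pi) \otimes \bigotimes_{b \in \pi} Y(b),
  \qquad
  X \circ W = \bigoplus_{k \geq 1} X(k) \otimes_{\Sym_k} W^{\otimes k}.
\]
We let $\bar X$ be the part of $X$ in arities $\geq 2$.
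Our definitions of the operadic bar and cobar constructions are those of~\cite[Chapters~6 and~11]{LV12}.

\section{The bar construction and partitions}

In this section, we recall the definition of the right-hand side of~\eqref{eq:main}, split it along partitions, and prove the three algebraic facts that we need.

\subsection{The complex}

The Barratt--Eccles operad $\E$~\cite{BF04} has, as a basis of $\E(S)$ in degree $r$, the sequences of $r+1$ linear orders on $S$ in which consecutive terms differ.
Its augmentation $\varepsilon : \E \to \Com$ makes $\E(k)$ a free resolution of the trivial $\Sym_k$-module.
We use it to define homotopy orbits, $Y \otimes_{h\Sym_k} Z \coloneqq (\E(k) \otimes Y \otimes Z)_{\Sym_k}$, which preserve quasi-isomorphisms.
The bracket of $\sLie$ is symmetric and has degree $-1$.
We set
\[
  \CC \coloneqq \B(\sLie \otimes \E), \qquad \LL \coloneqq \Omega\CC, \qquad \KK \coloneqq \CC \circ_\iota \LL,
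\]
where $\iota : \CC \to \LL$ is the universal twisting morphism.
Thus $\KK$ is the right $\LL$-module $\CC \circ \LL$ with an extra term in its differential.
That term detaches an upper piece $\gamma \in \bar\CC$ from the element of $\CC$ and composes $\iota(\gamma)$ with the elements of $\LL$ above it.
The bar construction of an $\LL$-algebra $\mathfrak{g}$ is the coequalizer
\[
  \B_\iota \mathfrak{g} = \KK \circ_\LL \mathfrak{g} \coloneqq \operatorname{coeq}\bigl( \KK \circ \LL \circ \mathfrak{g} \rightrightarrows \KK \circ \mathfrak{g} \bigr),
\]
whose underlying graded vector space is $\CC \circ \mathfrak{g}$~\cite[Section~11.2]{LV12}.

The statement of Theorem~\ref{thmA} involves one more datum, a morphism of dg operads
\begin{equation}\label{eq:delta}
  \Delta : \LL \to \E \otimes \LL, \quad q \mapsto \sum q' \otimes q'', \qquad \text{such that } (\varepsilon \otimes \id)\Delta = \id.
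\end{equation}
For an $\E$-algebra $A$, it defines the $\LL$-algebra structure of $A \otimes \mathfrak{g}$:
\[
  q(a_1 \otimes x_1, \dots, a_n \otimes x_n) = \sum \pm\, q'(a_1, \dots, a_n) \otimes q''(x_1, \dots, x_n).
\]
In~\cite{IR26}, the map $\Delta$ is the comodule structure of~\cite{LGR23}.
We never use its formula, and everything below holds for any morphism satisfying~\eqref{eq:delta}.

The same rule makes the symmetric sequence $S \mapsto A \otimes \LL(S)$ a left $\LL$-module, and we set $\BB_A \coloneqq \KK \circ_\LL (A \otimes \LL)$.
Since $\circ$ is associative, every complex $W$ satisfies
\begin{equation}\label{eq:schur}
  \B_\iota\bigl(A \otimes (\LL \circ W)\bigr) = \bigoplus_{k \geq 1} \BB_A(k) \otimes_{\Sym_k} W^{\otimes k}.
\end{equation}

\subsection{The decomposition along partitions}

From now on, fix $k \geq 1$.
The letters $\pi, \rho, \lambda$ denote partitions of $\{1, \dots, k\}$, and $\pi \leq \rho$ means that $\pi$ refines $\rho$.

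\begin{definition}
  A linear map $\bigoplus_\pi Y_\pi \to \bigoplus_\pi Z_\pi$ is \emph{triangular} if it sends each $Y_\pi$ into $\bigoplus_{\rho \geq \pi} Z_\rho$.
  Its \emph{leading terms} are the components $Y_\pi \to Z_\pi$.
  A complex $\bigoplus_\pi Y_\pi$ is \emph{triangular} if its differential is; the leading terms then make each $Y_\pi$ a complex.
\end{definition}

\begin{lemma}\label{lem:triangular}
  A triangular chain map between triangular complexes is a quasi-isomorphism as soon as its leading terms are.
\end{lemma}

\begin{proof}
  The leading terms form the associated graded map for the filtration by the number of blocks, which is finite.
\end{proof}

The twisting term of a bar differential merges blocks.
Hence the complexes
\[
  K \coloneqq \KK(k) = \bigoplus_\pi K_\pi
  \quad \text{and} \quad
  \BB_A(k) \cong \bigoplus_\pi A^{\otimes \pi} \otimes K_\pi,
  \qquad \text{where } K_\pi \coloneqq \CC(\pi) \otimes \bigotimes_{b \in \pi} \LL(b),
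\]
are triangular, and each summand carries the tensor product differential.
We write $K_{\geq \pi} \coloneqq \bigoplus_{\rho \geq \pi} K_\rho$, which is a subcomplex of $K$, and $K_{\leq \lambda} \coloneqq \bigoplus_{\pi \leq \lambda} K_\pi$, which is a quotient complex of $K$.

\begin{lemma}\label{lem:orbits}
  For every complex $Z$ of $\Sym_k$-modules, the map $\BB_A(k) \otimes_{h\Sym_k} Z \to \BB_A(k) \otimes_{\Sym_k} Z$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
  Filter both sides by the number of blocks.
  The associated graded map is a sum, over one partition $\pi$ in each $\Sym_k$-orbit, of the maps
  \[
    (\E(k) \otimes K_\pi) \otimes_{H} (A^{\otimes \pi} \otimes Z) \longrightarrow K_\pi \otimes_{H} (A^{\otimes \pi} \otimes Z),
  \]
  where $H$ is the stabilizer of $\pi$.
  Now $K_\pi$ is a finite sum over trees with leaves $1, \dots, k$, whose vertices are labeled by shifts of $\sLie \otimes \E$.
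  In particular, it is bounded below.
  The first linear order in the $\E$-label of each vertex makes the tree planar, and so orders its leaves.
  This splits the graded vector space $K_\pi$ into summands indexed by the linear orders on $\{1, \dots, k\}$, which $H$ permutes freely.
  Thus $\E(k) \otimes K_\pi \to K_\pi$ is a quasi-isomorphism of bounded below complexes of free $\kk[H]$-modules.
  It is therefore an $H$-equivariant homotopy equivalence, and the displayed map is a homotopy equivalence.
\end{proof}

\subsection{A consequence of Koszul duality}

Let $\Com^\vee$ be the cocommutative cooperad, which is the trivial representation $\kk$ in each arity.
Let $\tau : \B(\sLie) \to \sLie$ be the universal twisting morphism.
We use the following classical facts, stated here after an operadic shift.
They go back to Ginzburg--Kapranov~\cite{GK94} in characteristic zero.

\begin{theorem}[{\cite[Sections~3, 5 and~6]{Fre04}}]\label{thm:koszul}
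  Over any field:
  \begin{enumerate}[label=\textup{(\alph*)}, nosep]
    \item the bar-cobar counit $\OB(\sLie \otimes \E) \to \sLie \otimes \E$ is a quasi-isomorphism;
    \item the Lie operad is Koszul: the inclusion of cooperads $\Com^\vee \to \B(\sLie)$ is a quasi-isomorphism, and $\Com^\vee \circ_\tau \sLie$ is acyclic in arities $\geq 2$.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:acyclic}
  The complex $\CC(k)$ is connected to the trivial representation $\kk$ by equivariant quasi-isomorphisms.
  If $\lambda$ has fewer than $k$ blocks, then $K_{\leq \lambda}$ is acyclic.
\end{lemma}

\begin{proof}
  The map $\CC \to \B(\sLie)$ induced by $\varepsilon$ is a quasi-isomorphism, as one sees by filtering by the number of vertices.
  With Theorem~\ref{thm:koszul}, we obtain quasi-isomorphisms
  \[
    \CC \longrightarrow \B(\sLie) \longleftarrow \Com^\vee \qquad \text{and} \qquad \LL \longrightarrow \sLie,
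  \]
  which proves the first claim.
  These maps commute with the twisting morphisms, so they induce chain maps
  \[
    K \longrightarrow (\B(\sLie) \circ_\tau \sLie)(k) \longleftarrow (\Com^\vee \circ_\tau \sLie)(k).
  \]
  Both preserve the summand of each partition and are quasi-isomorphisms on it.
  By Lemma~\ref{lem:triangular}, they induce quasi-isomorphisms between the quotients indexed by the partitions $\pi \leq \lambda$.

  In the last complex, the summand of $\pi$ is $\bigotimes_{b \in \pi} \sLie(b)$, and the differential is the sum of all ways of bracketing two factors.
  In the quotient, only brackets within a single block of $\lambda$ survive.
  The quotient is therefore the tensor product of complexes $\bigotimes_{c \in \lambda} (\Com^\vee \circ_\tau \sLie)(c)$.
  Some block $c$ has at least two elements, and its factor is acyclic.
\end{proof}

\subsection{Extending the comodule structure}

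The next lemma lets elements of $\KK$ act on cochains, as elements of $\LL$ do through $\Delta$.
Its proof uses the operadic version of the familiar two-term resolution of the ground field over a free algebra.

\begin{lemma}\label{lem:coaction}
  There is a morphism of dg symmetric sequences $\Delta_\KK : \KK \to \E \otimes \KK$, written $y \mapsto \sum y' \otimes y''$, such that $(\varepsilon \otimes \id)\Delta_\KK = \id$ and, for $y \in \KK(n)$ and $q_1, \dots, q_n \in \LL$,
  \begin{equation}\label{eq:coaction}
    \Delta_\KK\bigl(y(q_1, \dots, q_n)\bigr) = \sum \pm\, y'(q'_1, \dots, q'_n) \otimes y''(q''_1, \dots, q''_n).
  \end{equation}
  It induces a chain map $\delta : \CC \to \E \otimes \CC$ on the quotient $\CC$ of $\KK$, and $(\varepsilon \otimes \id)\delta = \id$.
\end{lemma}

\begin{proof}
  Write $\KK = \LL \oplus (\bar\CC \circ \LL)$, where the first summand is a dg submodule.
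  The component $\bar\CC \circ \LL \to \LL$ of the differential is the right $\LL$-linear map
  \[
    \gamma \otimes q_1 \otimes \dots \otimes q_n \longmapsto \iota(\gamma)(q_1, \dots, q_n).
  \]
  It is a bijection onto $\bar\LL$: the graded operad $\LL$ is free on $s^{-1}\bar\CC$, and the inverse cuts a tree above its root vertex.
  It anticommutes with the differentials of $\KK/\LL$ and $\LL$, because the differential of $\KK$ squares to zero.
  Therefore, as a dg right $\LL$-module, $\KK$ is the mapping cone of the inclusion $\bar\LL \to \LL$.

  The morphism $\Delta$ maps this inclusion to the inclusion $\E \otimes \bar\LL \to \E \otimes \LL$, whose cone is $\E \otimes \KK$.
  Let $\Delta_\KK$ be the induced map of cones.
  It inherits both identities from $\Delta$.
  Finally, the kernel of $\KK \to \CC$ is spanned by the composites $y(q_1, \dots, q_n)$ in which some $q_i$ has arity $\geq 2$, so $\Delta_\KK$ descends to $\CC$ by~\eqref{eq:coaction}.
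\end{proof}

\section{From the bar construction to configuration spaces}

In this section, we build the complex $D$ of cochains on the diagonals of $M^k$.
We compare it first with $\Conf_k(M)$, then with $\BB_A(k)$, and we deduce Theorem~\ref{thmA}.
No orientation is needed before the last step.

\subsection{Compactly supported cochains}

For a manifold $Y$, let $\mathcal{S}_Y$ be the sheafification of $U \mapsto \N^*(U)$, which is a soft resolution of the constant sheaf.
Let $\Cc(Y)$ be its complex of compactly supported sections.
We use this model because its elements can be both restricted to closed submanifolds and extended by zero from open subsets.

The operad $\E$ acts naturally on normalized cochains, a single linear order acting by the iterated cup product~\cite[Section~2]{BF04}.
So $\mathcal{S}_Y$ is a sheaf of $\E$-algebras, and the action commutes with pullback along continuous maps.
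By multilinearity, the support of $e(u_1, \dots, u_n)$ lies in the intersection of the supports of the $u_i$.
In particular, $\Cc(Y)$ is an $\E$-algebra.

We need four textbook facts: the comparison of singular and sheaf cohomology, the long exact sequence of a closed subset, the K\"unneth formula, and Poincar\'e duality.

\begin{theorem}[{\cite[III.1, II.10, II.15]{Bre97}, \cite[Theorem~3.35]{Hat02}}]\label{thm:classical}
  Let $Y$ and $Y'$ be manifolds.
  The following maps are quasi-isomorphisms:
  \begin{enumerate}[label=\textup{(\alph*)}, nosep]
    \item the canonical map $\N^*_c(Y) \to \Cc(Y)$;
    \item the restriction $\Cc(Y)/\Cc(Y \setminus Z) \to \Cc(Z)$, for a submanifold $Z$ which is closed in $Y$;
    \item the cross product $\Cc(Y) \otimes \Cc(Y') \to \Cc(Y \times Y')$, $u \otimes v \mapsto p_1^*u \smile p_2^*v$;
    \item the cap product $s^n\N^*_c(Y) \to \N_*(Y)$ with a locally finite fundamental cycle, when $Y$ is $\kk$-oriented and of dimension $n$.
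  \end{enumerate}
\end{theorem}

\subsection{The complex of diagonals}

Let $M^\pi \subseteq M^k$ be the diagonal made of the tuples that are constant on each block of $\pi$.
It is a product of copies of $M$, with one projection $p_b : M^\pi \to M$ for each $b \in \pi$.
If $\pi \leq \rho$, then $M^\rho$ is closed in $M^\pi$.

\begin{definition}
  The \emph{complex of diagonals} is $D \coloneqq \bigoplus_\pi \Cc(M^\pi) \otimes K_\pi$.
  For $u \in \Cc(M^\pi)$ and $x = \sum_{\rho \geq \pi} x_\rho \in K_{\geq \pi}$, we set
  \[
    [u, x] \coloneqq \sum_{\rho \geq \pi} u|_{M^\rho} \otimes x_\rho \in D.
  \]
  The differential of $D$ is defined, for $x \in K_\pi$, by
  \begin{equation}\label{eq:diff}
    \partial[u, x] = [\partial u, x] + (-1)^{|u|}[u, \partial x].
  \end{equation}
\end{definition}

Restriction is transitive, so that
\begin{equation}\label{eq:restrict}
  [u, x] = [u|_{M^\rho}, x] \qquad \text{whenever } \rho \geq \pi \text{ and } x \in K_{\geq \rho}.
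\end{equation}
It follows that~\eqref{eq:diff} holds for all $x \in K_{\geq \pi}$, and hence that $\partial^2 = 0$.
Thus $D$ is a triangular complex, on which $\Sym_k$ acts.

\begin{example}
  For $k = 2$, we have $K = \E(2) \oplus s^{-1}\E(2)$.
  The complex $D$ is the homotopy fiber of the restriction $\Cc(M^2) \to \Cc(M)$ to the diagonal, tensored with $\E(2)$.
\end{example}

\begin{proposition}[Cf.~\cite{Get99,Pet20}]\label{prop:diagonals}
  Extension by zero is an $\Sym_k$-equivariant quasi-isomorphism $\Cc(\Conf_k(M)) \otimes \CC(k) \to D$.
\end{proposition}

\begin{proof}
  Let $U_j \subseteq M^k$ be the open set of tuples taking at least $j$ distinct values.
  The subcomplexes $D_j \coloneqq \bigoplus_\pi \Cc(M^\pi \cap U_j) \otimes K_\pi$ form an equivariant filtration
  \[
    \Cc(\Conf_k(M)) \otimes \CC(k) = D_k \subseteq \dots \subseteq D_1 = D.
  \]
  Let $j < k$.
  The set $U_j \setminus U_{j+1}$ is the disjoint union of the manifolds $F_\lambda \coloneqq M^\lambda \cap U_j$, where $\lambda$ has $j$ blocks, and each of them is closed in $U_j$.
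  Moreover, $M^\pi$ contains $F_\lambda$ if $\pi \leq \lambda$ and is disjoint from it otherwise.
  Restriction of cochains therefore defines a chain map
  \[
    D_j/D_{j+1} \longrightarrow \bigoplus_{|\lambda| = j} \Cc(F_\lambda) \otimes K_{\leq \lambda}.
  \]
  On the summand of $\pi$, it is the tensor product of $K_\pi$ with the map
  \[
    \Cc(M^\pi \cap U_j) \big/ \Cc(M^\pi \cap U_{j+1}) \longrightarrow \bigoplus_{|\lambda| = j,\ \lambda \geq \pi} \Cc(F_\lambda)
  \]
  of Theorem~\ref{thm:classical}(b).
  So it is a quasi-isomorphism by Lemma~\ref{lem:triangular}.
  Its target is acyclic by Lemma~\ref{lem:acyclic}, and thus each inclusion $D_{j+1} \subseteq D_j$ is a quasi-isomorphism.
\end{proof}

\subsection{The comparison map}

In this subsection, $A = \Cc(M)$.
Given $e \in \E(\pi)$ and cochains $a_b \in A$ for $b \in \pi$, we can form the external product $e(p_b^*a_b)_{b \in \pi}$ on $M^\pi$.
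Its support lies in the product of the supports of the $a_b$, so it is compact.
We obtain a chain map
\begin{equation}\label{eq:external}
  \E(\pi) \otimes A^{\otimes \pi} \longrightarrow \Cc(M^\pi).
\end{equation}
For $y \in \KK(\pi)$ and $x_b \in \LL(b)$, the composite $y(x_b)_{b \in \pi}$ belongs to $K_{\geq \pi}$.
Using Lemma~\ref{lem:coaction}, we may thus define a map $(\KK \circ (A \otimes \LL))(k) \to D$ by
\begin{equation}\label{eq:phi}
  y \otimes \bigotimes_{b \in \pi} (a_b \otimes x_b) \longmapsto \sum \pm \bigl[\, y'(p_b^*a_b)_{b \in \pi},\ y''(x_b)_{b \in \pi} \,\bigr].
\end{equation}

\begin{proposition}\label{prop:comparison}
  The map~\eqref{eq:phi} induces an $\Sym_k$-equivariant quasi-isomorphism $\Phi : \BB_A(k) \to D$.
\end{proposition}

\begin{proof}
  The map~\eqref{eq:phi} is equivariant.
  It is a chain map, because it is composed of the chain maps $\Delta_\KK$, \eqref{eq:external}, the right action of $\LL$ on $\KK$, and $[-,-]$.

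  Let us check that it factors through the coequalizer $\BB_A(k)$.
  Take $\pi \leq \rho$, elements $a_b \otimes x_b$ for $b \in \pi$ as above, an element $y \in \KK(\rho)$, and for each $c \in \rho$ an operation $q_c \in \LL(\{b \in \pi \mid b \subseteq c\})$.
  We can either compose the $q_c$ with $y$ and use~\eqref{eq:coaction}, or apply the $q_c$ to the $a_b \otimes x_b$.
  The two images in $D$ are, respectively,
  \[
    \sum \pm \Bigl[\, y'\bigl(q'_c(p_b^*a_b)_{b \subseteq c}\bigr)_{c \in \rho},\ z \,\Bigr]
    \qquad \text{and} \qquad
    \sum \pm \Bigl[\, y'\bigl(p_c^*\,q'_c(a_b)_{b \subseteq c}\bigr)_{c \in \rho},\ z \,\Bigr],
  \]
  where $z = y''\bigl(q''_c(x_b)_{b \subseteq c}\bigr)_{c \in \rho}$.
  The signs agree, as the symbols end up in the same order.
  Since $z \in K_{\geq \rho}$, rule~\eqref{eq:restrict} allows us to restrict the cochain in the first sum to $M^\rho$.
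  There we have $p_b = p_c$ for $b \subseteq c$, so the two sums are equal by naturality of the action of $\E$.

  The induced map $\Phi$ is triangular.
  Up to reordering factors, its leading term at $\pi$ is the tensor product of $\bigotimes_{b \in \pi} \LL(b)$ with
  \[
    \CC(\pi) \otimes A^{\otimes \pi} \xrightarrow{\ \delta \otimes \id\ } \E(\pi) \otimes \CC(\pi) \otimes A^{\otimes \pi} \xrightarrow{\ \eqref{eq:external}\ } \Cc(M^\pi) \otimes \CC(\pi).
  \]
  Choose a linear order $e \in \E(\pi)_0$.
  The chain maps $\delta$ and $\gamma \mapsto e \otimes \gamma$ are both sections of the quasi-isomorphism $\varepsilon \otimes \id$, so they agree in homology.
  As $\kk$ is a field, we may replace the former by the latter without changing the effect of the composite on homology.
  The composite then becomes the cross product $A^{\otimes \pi} \to \Cc(M^\pi)$ tensored with $\CC(\pi)$.
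  We conclude by Theorem~\ref{thm:classical}(c) and Lemma~\ref{lem:triangular}.
\end{proof}

\subsection{Proof of the main theorem}

It remains to apply Poincar\'e duality and to take orbits.

\begin{theorem}\label{thm:main}
  Let $M$ be a $\kk$-orientable $d$-manifold, and let $A$ be as in case~\textup{(i)} or~\textup{(ii)} of Theorem~\ref{thmA}.
  For every $k \geq 1$, there is a zig-zag of $\Sym_k$-equivariant quasi-isomorphisms
  \begin{equation}\label{eq:equivariant}
    \BB_A(k) \otimes (s^d\kk)^{\otimes k} \simeq \N_*(\Conf_k(M)).
  \end{equation}
  For every chain complex $V$, these induce a zig-zag of weight-preserving quasi-isomorphisms~\eqref{eq:main}.
\end{theorem}

\begin{proof}
  With $T$ running over the compact subsets of $M$, we have morphisms of $\E$-algebras
  \begin{equation}\label{eq:models}
    \Nred(M^+) \longleftarrow \colim_T \N^*(M^+, M^+ \setminus T) \longrightarrow \N^*_c(M) \longrightarrow \Cc(M).
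  \end{equation}
  The last two are quasi-isomorphisms, by excision and Theorem~\ref{thm:classical}(a).
  The first one induces the canonical map $H^*_c(M) \to \tilde H^*(M^+)$, so it is a quasi-isomorphism in case~(i).
  By Lemma~\ref{lem:triangular}, the functor $A \mapsto \BB_A(k)$ preserves quasi-isomorphisms.
  To prove~\eqref{eq:equivariant}, we may thus take $A = \Cc(M)$.

  Write $F = \Conf_k(M)$.
  Propositions~\ref{prop:comparison} and~\ref{prop:diagonals}, followed by Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:classical}(a), give equivariant quasi-isomorphisms
  \[
    \BB_A(k) \longrightarrow D \longleftarrow \Cc(F) \otimes \CC(k) \simeq \N^*_c(F).
  \]
  Orient $M$ and give $F$ the product orientation, which a permutation $\sigma$ multiplies by $\operatorname{sgn}(\sigma)^d$.
  The action is free, so $F/\Sym_k$ is a manifold.
  Like any manifold, it has a locally finite fundamental cycle with coefficients in its orientation system (see~\cite{Spa93}).
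  Summing all the lifts of its simplices, we get a locally finite fundamental cycle $\zeta$ of $F$ such that $\sigma\zeta = \operatorname{sgn}(\sigma)^d\,\zeta$.
  This is also how $\sigma$ acts on $(s^d\kk)^{\otimes k}$.
  By naturality, the cap product with $\zeta$ is then an equivariant map
  \[
    \N^*_c(F) \otimes (s^d\kk)^{\otimes k} \longrightarrow \N_*(F),
  \]
  and it is a quasi-isomorphism by Theorem~\ref{thm:classical}(d).
  This proves~\eqref{eq:equivariant}.

  Return to the given algebra $A$.
  Applying $- \otimes_{h\Sym_k} V^{\otimes k}$ to~\eqref{eq:equivariant}, and then Lemma~\ref{lem:orbits}, we find
  \[
    \N_*(F) \otimes_{h\Sym_k} V^{\otimes k} \simeq \BB_A(k) \otimes_{h\Sym_k} (s^dV)^{\otimes k} \simeq \BB_A(k) \otimes_{\Sym_k} (s^dV)^{\otimes k}.
  \]
  These zig-zags have the same shape for all $k$.
  By~\eqref{eq:schur}, their direct sum is~\eqref{eq:main}.
\end{proof}

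\begin{remark}
  Only the quasi-isomorphism type of the $\E$-algebra $A$ matters.
  In case~(i), one can therefore use the reduced normalized cochains of any pointed simplicial set weakly equivalent to $M^+$, such as the small models with which~\cite[Section~3]{IR26} computes.
\end{remark}

\appendix
\section{The point at infinity}\label{sec:infinity}

This appendix concerns the proviso in case~(i) of Theorem~\ref{thmA} and plays no role in the proof.
The first map of~\eqref{eq:models} is injective, with cokernel $\colim_U \Nred(U)$, where $U$ runs over the open neighborhoods of $\infty$ in $M^+$.
This cokernel is acyclic when $M^+$ is locally contractible at $\infty$.
That includes the cases where $M^+$ is a CW complex and where $M$ is the interior of a compact manifold.

In~\cite{IR26}, ``finite type'' is defined by finiteness of the Betti numbers.
The following example shows that, under this assumption alone, $\Nred(M^+)$ cannot be read as the singular cochains of the space $M^+$.

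\begin{example}
  Take $\kk = V = \Q$, and let $P$ be a closed oriented hyperbolic homology $3$-sphere.
  Form $M$ from $S^2 \times \mathbb{R}$ by a connected sum with one copy of $P$ inside each slab $S^2 \times (n, n+1)$, for $n \in \mathbb{Z}$.
  Then $M$ has the homology of $S^2$, and it is parallelizable because it is an orientable $3$-manifold.

  Suppose that~\eqref{eq:main} holds in weight $1$ with $A = \Nred(M^+)$.
  Then $\tilde H^2(M^+) \cong H_1(M) = 0$, so a fundamental cycle of $S^2 \times \{0\}$ bounds a rational singular chain $w$ in $M^+$.
  The local degree of $w$ is constant on each side of this sphere in $M$ and jumps by $\pm 1$ across it.
  It thus takes a value $a \neq 0$ on one side.
  For every $n \geq 1$, that side contains an open subset homeomorphic to the $n$-fold connected sum $P^{\# n}$ minus a point.
  Collapsing its complement gives a map $M^+ \to P^{\# n}$, which sends $w$ to a cycle representing $a[P^{\# n}]$.

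  Simplicial volume is positive for closed hyperbolic manifolds and additive under connected sums in dimension $3$~\cite{Gro82}.
  The $\ell^1$-norm of $w$ is therefore at least $n\,|a|\,\|P\|$ for every $n$, which is impossible.
\end{example}

\begin{thebibliography}{LGR23}

\bibitem[BG91]{BG91}
M.~Bendersky and S.~Gitler, \emph{The cohomology of certain function spaces}, Trans. Amer. Math. Soc. \textbf{326} (1991), 423--440.

\bibitem[BF04]{BF04}
C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 135--174.

\bibitem[Bre97]{Bre97}
G.~E. Bredon, \emph{Sheaf Theory}, 2nd ed., Grad. Texts in Math. 170, Springer, 1997.

\bibitem[Fre04]{Fre04}
B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346} (2004), 115--215. arXiv:math/0301365.

\bibitem[Get99]{Get99}
E.~Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. \textbf{96} (1999), 175--203.

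\bibitem[GK94]{GK94}
V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem[Gro82]{Gro82}
M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982), 5--99.

\bibitem[Hat02]{Hat02}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[IR26]{IR26}
N.~Idrissi and V.~Roca i Lucio, \emph{Homology of configuration spaces in positive characteristic via point-set constructions}, arXiv preprint, June 2026.

\bibitem[Knu17]{Knu17}
B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. \textbf{17} (2017), 3137--3187.

\bibitem[Knu18]{Knu18}
B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. \textbf{22} (2018), 4013--4066.

\bibitem[Knu24]{Knu24}
B.~Knudsen, \emph{Lie algebras and the (co)homology of configuration spaces}, arXiv:2412.14909.

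\bibitem[LGR23]{LGR23}
B.~Le Grignou and V.~Roca i Lucio, \emph{Homotopical operadic calculus in positive characteristic}, arXiv:2310.13095.

\bibitem[LV12]{LV12}
J.-L. Loday and B.~Vallette, \emph{Algebraic Operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Mal23]{Mal23}
C.~Malin, \emph{An elementary proof of the homotopy invariance of stabilized configuration spaces}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem[Pet20]{Pet20}
D.~Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. \textbf{156} (2020), 251--298. arXiv:1807.07293.

\bibitem[RW23]{RW23}
O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix joint with Q.~P. Ho, arXiv:2306.02345.

\bibitem[Spa93]{Spa93}
E.~Spanier, \emph{Singular homology and cohomology with local coefficients and duality for manifolds}, Pacific J. Math. \textbf{160} (1993), 165--200.

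\end{thebibliography}
\end{document}
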